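\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\sa}[1]{\overset{#1}{\longleftrightarrow}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}\ }

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defin}{Definition}
\newtheorem{remk}{Remark}

\title[The subcritical one-arm estimate]{A Short Proof of the Subcritical One-Arm Estimate in High Dimensional Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
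Chatterjee, Hanson and Sosoe, and independently Hutchcroft, Michta and Slade, showed that the one-arm probability of slightly subcritical high dimensional percolation is of order $n^{-2}\exp(-\Theta(n\sqrt{p_c-p}))$. We give a short proof whose only high dimensional input is the critical two-point estimate. The case $p=p_c$, due to Kozma and Nachmias, is proved along the way. The argument applies one elementary gluing inequality twice, once with an exponential weight and once in a half-space, and needs no theory of regular points.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the probability that the cluster of the origin reaches distance $n$ in bond percolation on $\Zd$, for large $d$, at or below the critical point $p_c$. Scaling theory predicts that this probability is its critical value multiplied by a factor which decays exponentially on the scale of the correlation length. In high dimensions, the critical value is of order $n^{-2}$ and the correlation length is of order $(p_c-p)^{-1/2}$.

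The prediction was confirmed by Chatterjee, Hanson and Sosoe \cite[Theorem 1]{CHS} and by Hutchcroft, Michta and Slade \cite{HMS}. Their proofs rest on a theory of \emph{regular points}, that is, vertices near which a cluster is sparse on every large scale. So does the recent and much shorter approach of Panis and Schapira \cite{PS}. We show that this theory can be avoided. After summing over the endpoints of connections, one needs little more than the argument by which Aizenman and Newman \cite{AN84} bounded the mean cluster size.

\subsection{The model and the main result}

Under $\prob_p$, each nearest-neighbor edge of $\Zd$ is open with probability $p$, independently of the others. The critical probability is $p_c\in(0,1)$, and $\fC(x)$ is the open cluster of $x$. We write $x\sa{G}y$ if some open path from $x$ to $y$ has all its vertices in $G\subseteq\Zd$, and set $\tau_{G,p}(x,y)=\prob_p(x\sa{G}y)$. When $G=\Zd$ we drop it from the notation.

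The first coordinate of $x$ is $x(1)=x\cdot\ve_1$, its $\ell^\infty$ norm is $\|x\|$, and $\br{x}=\max\{\|x\|,1\}$. Let $B(n)=\{x:\|x\|\le n\}$, $\partial B(n)=\{x:\|x\|=n\}$ and $B(x;n)=x+B(n)$. Our hypothesis is that of \cite{CHS}.

\begin{defin}\label{def:high}
We say that we are in \emph{high dimensions} if $d>6$ and there are $c,C>0$ with
\begin{equation}\label{eq:T}
c\br{x}^{2-d}\le\tau_{p_c}(0,x)\le C\br{x}^{2-d}\qquad\text{for all }x\in\Zd.
\end{equation}
\end{defin}

The estimate \eqref{eq:T} is known for all $d\ge11$ \cite{H08,FH17}.

\begin{defin}
The \emph{one-arm probability} and the \emph{susceptibility} are
\[
\pi_p(n)=\prob_p(0\lra\partial B(n)),\qquad \chi(p)=\sum_{x\in\Zd}\tau_p(0,x).
\]
For a finite set $S\ni0$ we put, following \cite{DT16},
\[
\varphi_p(S)=p\sum_{\substack{u\in S,\ w\notin S\\ \{u,w\}\text{ an edge}}}\tau_{S,p}(0,u).
\]
\end{defin}

\begin{thm}\label{thm:main}
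In high dimensions, there is a constant $C=C(d)$ such that
\begin{equation}\label{eq:upper}
\pi_p(n)\le Cn^{-2}\exp\left(-\frac{n\sqrt{p_c-p}}{C}\right)\qquad\text{for all }n\ge1,\ p\in(0,p_c].
\end{equation}
For each $p_0\in(0,p_c)$, there is a constant $C=C(d,p_0)$ such that
\begin{equation}\label{eq:lower}
\pi_p(n)\ge\frac1Cn^{-2}\exp\left(-Cn\sqrt{p_c-p}\right)\qquad\text{for all }n\ge1,\ p\in[p_0,p_c].
\end{equation}
\end{thm}

\begin{remk}
The statement in \cite{CHS} gives the range $(0,p_c]$ for both bounds. The lower bound cannot be uniform as $p\to0$, since $\pi_p(1)\le2dp$. The proof in \cite[Section 5.2]{CHS} does fix a $p_0>0$, and the restriction is explicit in \cite{HMS}. For $p$ near $0$, the behavior of $\pi_p(n)$ is described by the trivial bounds $p^n\le\pi_p(n)\le(2dp)^n$.
\end{remk}

\subsection{Past work and its relation to our proof}

\subsubsection{Earlier proofs}
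Kozma and Nachmias \cite{KN11} proved Theorem \ref{thm:main} at $p=p_c$, introducing regular points for the purpose. Hara \cite{H90} found the order of the correlation length by the lace expansion. Both \cite{CHS} and \cite{HMS} take as inputs the theorem of \cite{KN11} and the half-space estimates of Chatterjee and Hanson \cite{CH20}. To these, \cite{CHS} adds a further half-space estimate and an inductive construction of short arms, while \cite{HMS} adds a decision tree inequality. Vanneuville \cite{V22} gave another proof of the upper bound.

The simplest route from \eqref{eq:T} to Theorem \ref{thm:main} that we know of goes through the work of Panis and Schapira. Their two-sided bounds on $\varphi_p(S)$ and their proof of the critical case \cite[Theorems 1.7 and 1.11]{PS} give the theorem when combined with Lemma \ref{lem:phi} below. They partially reverse the Simon--Lieb inequality, and make the reversal effective at regular and ``escapable'' points, building on \cite{ASS}. They show that boundary points of a cluster are regular on average, using Aizenman's volume estimate \cite{A97}. From this they bound $\varphi_{p_c}(S)$ uniformly in $S$, and then pass to $p<p_c$. This yields much more than Theorem \ref{thm:main}. Our proof uses none of these results.

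\subsubsection{The present argument}
Write $\eps=p_c-p$. We need two facts about $\varphi_p$. Both are contained in \cite[Theorem 1.7]{PS}, so our contribution is their proofs. Each comes from Lemma \ref{lem:glue}, a version of the gluing argument of \cite{AN84}.

The first fact is that $\varphi_p(S)\ge\exp(-Cn\sqrt\eps)$ when $S\subseteq B(n-1)$. We obtain it by inserting an exponential weight in the Aizenman--Newman differential inequality. Such weights are familiar from lace expansion studies of the correlation length \cite{H90,S23,LS}, where the weighted diagrams take work to control. We take the rate of the weight to be one tenth of the rate of decay of $\tau_p$. The weighted two-point function is then at most $\tau_p^{9/10}$, and \eqref{eq:T} controls the diagram directly.

The second fact is that $\varphi_p(B(j))\le1/2$ for some $j\le C\eps^{-1/2}$. As in \cite{DP,PS}, we compare with the susceptibility. As in \cite{KN11,CHS,PS}, we use that only one edge by which a cluster first leaves a region can be pivotal for a given connection. In place of regularity theory we use one moment bound for a single open path in a half-space, summed over its far endpoint. Path moments are bounded in a similar way in \cite[Section 6]{CHS}, and the principle of absorbing the cost of conditioning into a strong tail bound comes from \cite{KN11}.

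The deduction of Theorem \ref{thm:main} from the two facts follows known lines. It combines inequalities of Hammersley \cite{H57} and of Duminil-Copin and Tassion \cite{DT16} with the treatment of the critical spread-out model by van Engelenburg, Garban, Panis and Severo \cite{EGPS}, which refines a method of Dewan and Muirhead \cite{DM}. We include these arguments in full.

\subsection{Organization, constants, and standing assumption}

Section \ref{sec:prelim} collects the basic tools and proves the gluing lemma. The two facts above are proved in Sections \ref{sec:tilt} and \ref{sec:half}, and Theorem \ref{thm:main} in Section \ref{sec:proof}.

From now on we are in high dimensions and $0<p\le p_c$. The letters $c,C$ denote positive constants which may change at each occurrence and, unless we say otherwise, depend only on $d$. Numbered constants keep their values.

\section{Notation and preliminaries}\label{sec:prelim}

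\para{Classical tools.}
The FKG inequality says that increasing events are positively correlated under a product measure. The BK inequality says that the probability that several connections occur along edge-disjoint open paths is at most the product of their probabilities. See \cite[Chapter 2]{G99} for both. We also use that $\chi(p)<\infty$ for $p<p_c$, which holds in every dimension \cite{AB87,DT16}.

\para{Sums of two-point functions.}
If $\alpha,\beta<d<\alpha+\beta$, we have the elementary bound
\begin{equation}\label{eq:conv}
\sum_{z\in\Zd}\br{z}^{-\alpha}\br{x-z}^{-\beta}\le C(d,\alpha,\beta)\,\br{x}^{d-\alpha-\beta};
\end{equation}
see \cite[Proposition 1.7]{HHS03}. By \eqref{eq:T} and \eqref{eq:conv}, for all $x,y\in\Zd$ and $r\ge1$,
\begin{equation}\label{eq:sums}
\sum_{z\in B(y;r)}\tau_p(x,z)\le Cr^2,\qquad\sum_{z\in\Zd}\tau_p(x,z)\tau_p(z,y)\le C\br{x-y}^{4-d}.
\end{equation}

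\para{Russo's formula.}
An edge is \emph{pivotal} for an event if changing its state changes whether the event occurs. For an increasing event $A$ depending on finitely many edges, $\frac{\md}{\md p}\prob_p(A)$ is the expected number of pivotal edges \cite[Section 2.4]{G99}. Hence, for $q\le p\le p_c$,
\begin{equation}\label{eq:russo}
\tau_p(0,x)-\tau_q(0,x)=\int_q^p\sum_{f}\prob_s(f\text{ is pivotal for }0\lra x)\,\md s\le C(p-q)\br{x}^{4-d}.
\end{equation}
Indeed, by BK, the probability that $f=\{u,w\}$ is pivotal is at most
\[
\tau_{p_c}(0,u)\tau_{p_c}(w,x)+\tau_{p_c}(0,w)\tau_{p_c}(u,x),
\]
whether or not connections are restricted to a box. These bounds sum to at most $C\br{x}^{4-d}$, so \eqref{eq:russo} follows from Russo's formula in boxes by dominated convergence.

A standard consequence is that the two-point function looks critical up to scale $\eps^{-1/2}$.

\begin{lem}\label{lem:R}
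There are $c_0>0$ and $\eps_0\in(0,p_c/4]$ such that, for $0<\eps\le\eps_0$, the integer $R=\lfloor c_0\eps^{-1/2}\rfloor$ is positive and
\[
\sum_{x\in B(R),\ x(1)\ge R/2}\tau_{p_c-2\eps}(0,x)\ge cR^2.
\]
\end{lem}

\begin{proof}
By \eqref{eq:T} and \eqref{eq:russo}, $\tau_{p_c-2\eps}(0,x)\ge\br{x}^{2-d}(c-C\eps\br{x}^2)$. Choose $c_0$ with $Cc_0^2\le c/2$, and then $\eps_0\le c_0^2$. Each term of the sum is at least $(c/2)R^{2-d}$, and there are at least $R^d/2$ terms.
\end{proof}

We keep this meaning of $\eps_0$ and $R$ throughout. Note that $c\eps^{-1/2}\le R\le C\eps^{-1/2}$.

\para{Two inequalities involving $\varphi_p$.}
Part (a) of the next lemma goes back to \cite{H57}, and part (b) is from \cite{DT16}.

\begin{lem}\label{lem:phi}
Let $n\ge1$.
\begin{enumerate}
\item[(a)] If $0\in S\subseteq B(n-1)$ and $m\ge0$, then $\pi_p(m+n)\le\varphi_p(S)\,\pi_p(m)$.
\item[(b)] We have $\frac{\md}{\md p}\pi_p(n)\ge c\min\{\varphi_p(S):0\in S\subseteq B(n-1)\}$.
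\end{enumerate}
\end{lem}

\begin{proof}
(a) Cut an open self-avoiding path from $0$ to $\partial B(m+n)$ at the first edge $\{u,w\}$ by which it leaves $S$. Since $\|w\|\le n$, the rest of the path reaches distance $m$ from $w$. Apply BK and sum over the edge.

(b) Let $\mathscr S\subseteq B(n-1)$ be the set of vertices of $B(n)$ not connected to $\partial B(n)$. On $\{\mathscr S=S\}$, where $0\in S$, every edge $\{u,w\}$ with $0\sa{S}u$ and $w\notin S$ is pivotal for $0\lra\partial B(n)$. The event $\{\mathscr S=S\}$ does not depend on edges with both endpoints in $S$. Russo's formula therefore gives $\frac{\md}{\md p}\pi_p(n)\ge\sum_{S\ni0}\prob_p(\mathscr S=S)\varphi_p(S)$. Finally, $\prob_p(0\in\mathscr S)\ge(1-p_c)^{2d}$.
\end{proof}

\para{A lemma on gluing clusters.}
Let $0\in G\subseteq\Zd$; later $G$ will be $\Zd$ or a half-space. For each $x\in G$, fix an enumeration of the self-avoiding paths from $0$ to $x$ in $G$. Let $\gamma_x$ be the first of them which is open, with $\gamma_x=\varnothing$ if there is none.

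Given an integer $K\ge1$, let $v=K\ve_1$, and let $f_i=\{(i-1)\ve_1,i\ve_1\}$, $1\le i\le K$, be the edges of the segment from $0$ to $v$. Define
\[
E_i(x,y)=\{0\sa{G}x\}\cap\{f_1,\dots,f_i\text{ are open}\}\cap\{f_i\text{ is pivotal for }x\lra y\}.
\]

\begin{lem}\label{lem:glue}
For $p<p_c$, $x\in G$ and $y\in\Zd$,
\begin{equation}\label{eq:glue}
\begin{split}
p^{-K}\sum_{i=1}^K\prob_p(E_i(x,y))\ge{}&\tau_{G,p}(0,x)\,\tau_p(v,y)\\
&-\sum_{a,b}\prob_p(a\in\gamma_x)\,\tau_p(a,b)\,\tau_p(v,b)\,\tau_p(b,y).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
We show that the probability of $D=\{0\sa{G}x,\ v\lra y,\ 0\not\lra v\}$ lies between the two sides. Let $\omega^i$ be the configuration $\omega$ with $f_1,\dots,f_i$ made open. If $\omega\in D$, then $x$ and $y$ are connected in $\omega^K$ but not in $\omega^0=\omega$. For the first $i$ at which they are connected, $\omega^i\in E_i(x,y)$. Since $\prob_p(\omega^i\in E_i(x,y))=p^{-i}\prob_p(E_i(x,y))$, the left side of \eqref{eq:glue} is at least $\prob_p(D)$.

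Next, condition on $\fC(0)$ together with its open edges. This decides whether $0\sa{G}x$, and reveals nothing about edges with no endpoint in $\fC(0)$. By BK, the conditional probability that some open path from $v$ to $y$ avoids $\fC(0)$ is at least $\tau_p(v,y)-\sum_{b\in\fC(0)}\tau_p(v,b)\tau_p(b,y)$. Thus
\[
\prob_p(D)\ge\tau_{G,p}(0,x)\,\tau_p(v,y)-\sum_b\prob_p(0\sa{G}x,\ 0\lra b)\,\tau_p(v,b)\,\tau_p(b,y).
\]
For a path $\eta$, the event $\{\gamma_x=\eta\}$ is the intersection of $\{\eta\text{ is open}\}$ with a decreasing event. By FKG for the product measure $\prob_p(\,\cdot\mid\eta\text{ is open})$,
\[
\prob_p(0\lra b\mid\gamma_x=\eta)\le\prob_p(0\lra b\mid\eta\text{ is open})\le\sum_{a\in\eta}\tau_p(a,b).
\]
The last step holds because a path from $b$ to $0$, stopped on reaching $\eta$, uses no edge of $\eta$. Summing over $\eta$ gives $\prob_p(0\sa{G}x,\ 0\lra b)\le\sum_a\prob_p(a\in\gamma_x)\tau_p(a,b)$, as required.
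\end{proof}

\section{Lower bound on $\varphi_p$: gluing with an exponential weight}\label{sec:tilt}

For $t\ge0$, let
\[
\chi_t(p)=\sum_{x\in\Zd}e^{tx(1)}\tau_p(0,x).
\]
We first show that $\chi_t$ obeys a mean-field bound as long as $t$ is a small fraction of the rate of decay of $\tau_p$. The constant does not depend on $t$.

\begin{lem}\label{lem:tilt}
Let $p_c/2\le q<p<p_c$, and let $t\ge0$ satisfy $\tau_p(0,x)\le e^{-10t\|x\|}$ for all $x$. Then $\chi_t(q)\le C/(p-q)$.
\end{lem}

\begin{proof}
We have $\chi_t(p)<\infty$, by the hypothesis if $t>0$ and because $p<p_c$ if $t=0$. By the identity in \eqref{eq:russo}, $\chi_t$ is absolutely continuous on $[q,p]$, and for almost every $s$ in this interval,
\[
\chi_t'(s)=\sum_ze^{tz(1)}\sum_f\prob_s(f\text{ is pivotal for }0\lra z).
\]
Apply Lemma \ref{lem:glue} at parameter $s$ with $G=\Zd$, multiply by $e^{t(y(1)-x(1))}$, and sum over $x$ and $y$. On the left side, translation by $-x$ shows that for each $i$,
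\[
\sum_{x,y}e^{t(y(1)-x(1))}\prob_s(E_i(x,y))\le\sum_ze^{tz(1)}\sum_x\prob_s(f_i-x\text{ is pivotal for }0\lra z)\le\chi_t'(s).
\]
On the right side, the first term sums to $e^{tK}\chi_t(s)^2\ge\chi_t(s)^2$. In the second term, use the BK bound $\prob_s(a\in\gamma_x)\le\tau_s(0,a)\tau_s(a,x)$ and write $y-x=(y-b)+(b-a)+(a-x)$. The sums over $x$ and $y$ then each give a factor $\chi_t(s)$, so
\begin{equation}\label{eq:AN}
Ks^{-K}\chi_t'(s)\ge\chi_t(s)^2\Big[1-\sum_{a,b}\tau_s(0,a)\,e^{t(b(1)-a(1))}\tau_s(a,b)\,\tau_s(b,v)\Big].
\end{equation}
By the hypothesis on $t$, by \eqref{eq:T}, and since $d\ge7$,
\[
e^{tz(1)}\tau_s(0,z)\le\tau_s(0,z)^{9/10}\le C\br{z}^{-9/2}.
\]
Setting $z=b-a$ and using \eqref{eq:sums} and \eqref{eq:conv}, we bound the sum in \eqref{eq:AN} by
\[
C\sum_z\br{z}^{-9/2}\br{v-z}^{4-d}\le CK^{-1/2}.
\]
Fix $K=K(d)$ so that this is at most $1/2$. As $s\ge p_c/2$, \eqref{eq:AN} gives $-(1/\chi_t)'(s)\ge c$. Integrating over $[q,p]$ yields $1/\chi_t(q)\ge c(p-q)$.
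\end{proof}

Taking $t=0$ and letting $p\uparrow p_c$, we recover the bound of \cite{AN84}:
\begin{equation}\label{eq:chi}
\chi(q)\le C/(p_c-q)\qquad\text{for }p_c/2\le q<p_c.
\end{equation}

\begin{prop}\label{prop:low}
Let $p=p_c-\eps$ with $0<\eps\le\eps_0$. If $n\ge1$ and $0\in S\subseteq B(n-1)$, then $\varphi_p(S)\ge\exp(-Cn\sqrt\eps)$.
\end{prop}

\begin{proof}
We may assume that $\varphi_p(S)=e^{-10tn}$ with $t>0$. By FKG and repeated use of Lemma \ref{lem:phi}(a), every $x$ satisfies
\[
\tau_p(0,x)^n\le\tau_p(0,nx)\le\pi_p(n\|x\|)\le\varphi_p(S)^{\|x\|}=e^{-10tn\|x\|}.
\]
So Lemma \ref{lem:tilt} applies with $q=p_c-2\eps$. Together with Lemma \ref{lem:R}, it gives
\[
cR^2e^{tR/2}\le\chi_t(p_c-2\eps)\le C/\eps\le CR^2.
\]
Hence $t\le C/R\le C\sqrt\eps$.
\end{proof}

\section{Upper bound on $\varphi_p$: gluing in a half-space}\label{sec:half}

\begin{prop}\label{prop:up}
Let $p=p_c-\eps$ with $0<\eps\le\eps_0$. There is an integer $0\le j\le C\eps^{-1/2}$ such that $\varphi_p(B(j))\le1/2$.
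\end{prop}

\begin{proof}
Suppose that $N\ge R$ is an integer with $\varphi_p(B(j))>1/2$ for all $0\le j<N$. It suffices to show that $N\le CR$. Let
\[
H=\{x\in\Zd:x(1)\le0\},\qquad h(a)=\sum_{x\in H}\tau_{H,p}(a,x)\quad\text{for }a\in H.
\]
The value $h(a)$ depends only on $a(1)$, and $1\le h(a)\le\chi(p)\le CR^2$ by \eqref{eq:chi}. We will show that $cN\le h(0)\le CR$. The paths $\gamma_x$ and the events $E_i(x,y)$ are now defined with $G=H$.

\para{Step 1.}
We claim that
\begin{equation}\label{eq:apriori}
h(0)\ge cN,\qquad\text{and}\qquad h(a)\le C\br{a}^dh(0)\quad\text{for all }a\in H.
\end{equation}
(The first bound appears in \cite[Section 2.3]{EGPS}.) Let $F_j=\{w\in B(j):w(1)=-j\}$. For $w\in F_j$ we have $B(w;j)\subseteq H$, so $\tau_{H,p}(w,0)\ge\tau_{B(j),p}(0,-w)$. Since the $2d$ faces of $B(j)$ contribute equally to $\varphi_p(B(j))$,
\[
\sum_{w\in F_j}\tau_{H,p}(0,w)\ge\frac{\varphi_p(B(j))}{2d}\ge\frac1{4d}\qquad\text{for }0\le j<N.
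\]
Summing over $j$ gives the first bound. For the second, let $j=-a(1)$. If $j<N$, some $w\in F_j$ has $\tau_{H,p}(0,w)\ge c\br{a}^{1-d}$, and FKG gives $h(0)\ge\tau_{H,p}(0,w)h(w)\ge c\br{a}^{1-d}h(a)$. If $j\ge N$, then $\br{a}\ge R$, so $h(a)\le CR^2\le C\br{a}^2h(0)$.

\para{Step 2.}
We next show that
\begin{equation}\label{eq:thin}
\sum_{x\in H}\E_p|\gamma_x\cap B(r)|\le Cr^{5/2}h(0)\qquad\text{for all }r\ge1,
\end{equation}
where $|\cdot|$ counts vertices. The idea is to dilute the polynomial loss in \eqref{eq:apriori} by taking a high moment. Let $k=2d$. Any $k$ vertices of $\gamma_x$, with repetitions allowed, can be listed in their order along $\gamma_x$, and they cut it into edge-disjoint pieces. By BK, then \eqref{eq:apriori} and \eqref{eq:sums},
\begin{align*}
\sum_{x\in H}\E_p\big[|\gamma_x\cap B(r)|^k\big]
&\le k!\sum_{a_1,\dots,a_k\in B(r)\cap H}\tau_p(0,a_1)\tau_p(a_1,a_2)\cdots\tau_p(a_{k-1},a_k)\,h(a_k)\\
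&\le Cr^{2k+d}h(0).
\end{align*}
Also $\sum_{x\in H}\prob_p(\gamma_x\ne\varnothing)=h(0)$. By H\"older's inequality, the left side of \eqref{eq:thin} is at most $(Cr^{2k+d}h(0))^{1/k}\,h(0)^{1-1/k}$. This proves \eqref{eq:thin}, since $2+d/k=5/2$.

\para{Step 3.}
Sum \eqref{eq:glue} over $x\in H$ and $y\in B(v;R)$. By Lemma \ref{lem:R}, the first term on the right contributes at least $cR^2h(0)$. In the subtracted term, sum over $y$ and then over $b$ using \eqref{eq:sums}. Since $d\ge7$, the result is at most
\begin{align*}
CR^2\sum_{x,a\in H}\prob_p(a\in\gamma_x)\br{a-v}^{-3}
&\le CR^2\sum_{m\ge0}(2^mK)^{-3}\sum_{x\in H}\E_p|\gamma_x\cap B(2^{m+1}K)|\\
&\le CK^{-1/2}R^2h(0).
\end{align*}
Here we used that $\|a-v\|\ge\max\{K,\|a\|\}$ for $a\in H$, and then \eqref{eq:thin}. None of these constants depends on $K$. Fixing $K=K(d)$ large, and recalling that $p\ge p_c/2$, we obtain
\begin{equation}\label{eq:many}
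\sum_{i=1}^K\sum_{x\in H}\sum_{y\in B(v;R)}\prob_p(E_i(x,y))\ge cR^2h(0).
\end{equation}

\para{Step 4.}
It remains to bound the same sum from above. Call an edge $\{u,u+\ve_1\}$ a \emph{gate for $(x,y)$ at level $u(1)$} if it is open and pivotal for $x\lra y$, and $x$ is connected to $u$ within $u+H$. On $E_i(x,y)$, the edge $f_i$ is a gate for $(x,y)$.

There are no gates for $(x,y)$ unless $x\lra y$, and there is at most one at each level. Indeed, if $f$ and $f'=\{u,u+\ve_1\}$ were distinct gates at one level, an open self-avoiding path from $x$ to $y$ would use both, say $f$ first. Then $u$ would be joined to $y$ without using $f$. But $x$ is joined to $u$ within $u+H$, hence also without using $f$. This contradicts the pivotality of $f$.

As $y$ ranges over $B(v;R)$, the edges $f_i-y$ are distinct and occupy $2R+1$ levels. Translating by $-y$, we find for each $i$ that
\begin{align*}
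\sum_{x\in H}\sum_{y\in B(v;R)}\prob_p(E_i(x,y))
&\le\sum_{z\in\Zd}\sum_{y\in B(v;R)}\prob_p\big(f_i-y\text{ is a gate for }(z,0)\big)\\
&\le(2R+1)\chi(p)\le CR^3.
\end{align*}
Comparison with \eqref{eq:many} gives $h(0)\le CR$, and so $N\le CR$ by \eqref{eq:apriori}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout this section, $\eps=p_c-p$.

\subsection{Lower bound on $\pi_p(n)$}

Suppose that $0\le\eps\le\eps_0/2$, and let $\delta=\eps_0/(2n^2)$. For $s\in(p-\delta,p)$ we have $0<p_c-s\le\eps_0$ and $n\sqrt{p_c-s}\le n\sqrt\eps+1$. By Lemma \ref{lem:phi}(b) and Proposition \ref{prop:low},
\[
\pi_p(n)\ge c\int_{p-\delta}^p\exp\big(-Cn\sqrt{p_c-s}\big)\,\md s\ge cn^{-2}\exp(-Cn\sqrt\eps).
\]
If instead $\eps>\eps_0/2$ and $p\ge p_0$, opening a straight path gives $\pi_p(n)\ge p_0^n\ge\exp(-Cn\sqrt\eps)$ with $C=C(d,p_0)$. This proves \eqref{eq:lower}.\qed

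\subsection{Upper bound on $\pi_p(n)$}

Suppose that $0<\eps\le\eps_0$. By Proposition \ref{prop:up}, there is an integer $1\le\ell\le C\eps^{-1/2}$ with $\varphi_p(B(\ell-1))\le1/2$. Applying Lemma \ref{lem:phi}(a) $\lfloor n/(2\ell)\rfloor$ times, and then monotonicity, we obtain
\begin{equation}\label{eq:drop}
\pi_p(n)\le2\exp(-c_1n\sqrt\eps)\,\pi_{p_c}(\lceil n/2\rceil)\qquad\text{for all }n\ge1.
\end{equation}

We now deduce from \eqref{eq:drop} that $\pi_{p_c}(n)\le Cn^{-2}$, as in \cite{EGPS}. This uses an instance of an inequality of O'Donnell and Servedio \cite{OS}:
\begin{equation}\label{eq:OS}
\frac{\md}{\md s}\pi_s(n)\le Cn\sqrt{\pi_s(n)}\qquad\text{for }p_c/2\le s\le p_c.
\end{equation}
To prove it, let $\Gamma$ be the open cluster of $0$ in $B(n)$, viewed as a graph. Let $I$ be its number of edges, and $J$ the number of other edges of $B(n)$ which touch it. Each value of $\Gamma$ has probability $s^I(1-s)^J$, whose logarithmic derivative is $Z=I/s-J/(1-s)$. These probabilities sum to $1$. Differentiating that identity twice and using \eqref{eq:sums} gives
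\[
\E_s[Z^2]=\E_s\Big[\frac{I}{s^2}+\frac{J}{(1-s)^2}\Big]\le C\sum_{x\in B(n)}\tau_s(0,x)\le Cn^2.
\]
Since $\Gamma$ determines the arm event, $\frac{\md}{\md s}\pi_s(n)=\E_s[Z;\,0\lra\partial B(n)]$. Now \eqref{eq:OS} follows from the Cauchy--Schwarz inequality.

Choose $A$ with $2e^{-c_1A}=1/16$. For large even $n$, take $\eps=A^2/n^2\le\eps_0$. Integrating \eqref{eq:OS} over $[p_c-\eps,p_c]$ and using \eqref{eq:drop},
\[
\sqrt{\pi_{p_c}(n)}\le\sqrt{\pi_{p_c-\eps}(n)}+Cn\eps\le\frac14\sqrt{\pi_{p_c}(n/2)}+\frac Cn.
\]
Thus $g(n)=n\sqrt{\pi_{p_c}(n)}$ satisfies $g(n)\le\frac12g(n/2)+C$, so it is bounded along powers of $2$. By monotonicity in $n$, we get $\pi_{p_c}(n)\le Cn^{-2}$ for all $n\ge1$.

This is \eqref{eq:upper} for $\eps=0$, and inserting it in \eqref{eq:drop} gives \eqref{eq:upper} for $0<\eps\le\eps_0$. For $\eps_0<\eps<p_c$, use $\pi_p(n)\le\pi_{p_c-\eps_0}(n)$ and enlarge $C$.\qed

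\begin{remk}
If one takes the bound $\pi_{p_c}(n)\le Cn^{-2}$ of \cite{KN11} as given, as \cite{CHS} and \cite{HMS} do, then Section \ref{sec:half} and \eqref{eq:OS} can be omitted. Indeed, as in \cite[Section 5.1]{CHS}, integrating Lemma \ref{lem:phi}(b) over $[p,p_c]$ produces a set $0\in S\subseteq B(\ell-1)$ with $\varphi_p(S)\le C/(\eps\ell^2)$. Taking $\ell$ to be a large multiple of $\eps^{-1/2}$ gives \eqref{eq:drop}.
\end{remk}

\end{document}
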